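\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand\EE{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\RR{\mathbb{R}}
\newcommand\eps{\varepsilon}
\newcommand\tr{\operatorname{tr}}

\begin{document}

\title[Harnack's Inequality for Kimura Diffusions]{A Short Proof of Harnack's Inequality for Kimura Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the scale-invariant Harnack inequality of Epstein and Pop for generalized Kimura diffusion operators. We deduce it from the classical inequality for uniformly parabolic equations, which is applied only away from the boundary. The degenerate boundary, corners included, is handled by one estimate that follows from It\^o's formula for two explicit functions. The proof needs no Dirichlet form, heat kernel bound or change of measure, and no earlier estimate for a degenerate equation.
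\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:Intro}

Let $S:=(0,\infty)^n\times\RR^m$ and $N:=n+m$, and write $z=(x,y)$ for the points of $\bar S$. Near a corner of the state space, the diffusions that model gene frequencies are governed by generalized Kimura operators,
\begin{equation}
\label{eq:Kimura}
\begin{aligned}
\widehat Lu&=\sum_{i}\big(x_iu_{x_ix_i}+\widehat b_iu_{x_i}\big)+\sum_{i,j}x_ix_j\widehat a_{ij}u_{x_ix_j}\\
&\quad+\sum_{i,l}x_i\widehat c_{il}u_{x_iy_l}+\sum_{k,l}\widehat d_{kl}u_{y_ky_l}+\sum_l\widehat e_lu_{y_l}.
\end{aligned}
\end{equation}
Ellipticity is lost on $\partial S$. Epstein and Pop \cite[Theorems 7.7 and 7.8]{EP} showed that, if each $\widehat b_i$ is positive on the face $\{x_i=0\}$, then nonnegative solutions of $u_t=\widehat Lu$ nevertheless obey a scale-invariant Harnack inequality up to the boundary. The purpose of this article is to give a short proof of their theorem.

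Only the size of the coefficients matters in the argument, so we work with
$$
Lu=\tr\big(A(z)D^2u\big)+\sum_{i=1}^nb_i(z)u_{x_i}+\sum_{l=1}^me_l(z)u_{y_l}.
$$
We check in \S\ref{subsec:Standard} that the following framework contains that of \cite{EP}.

\begin{assump}[Coefficients]
\label{assump:Coeff}
The coefficients are Borel on $\bar S$ and locally H\"older continuous in $S$, and $A$ is symmetric. There are constants $\bar b,\delta>0$ and $K\geq1$ such that, for $z\in\bar S$ and $p=(\xi,\eta)\in\RR^n\times\RR^m$,
\begin{gather}
\label{eq:Ellipticity}
\delta\Big(\sum_ix_i\xi_i^2+|\eta|^2\Big)\leq\langle A(z)p,p\rangle\leq K\Big(\sum_ix_i\xi_i^2+|\eta|^2\Big),\\
\label{eq:Drift}
\bar b-K\sqrt{x_i}\leq b_i(z)\leq K+K\sqrt{x_i},\qquad|e_l(z)|\leq K.
\end{gather}
\end{assump}

For each $z\in\bar S$ we take as given a weak solution $(Z,\PP^z)$, with values in $\bar S$, of
$$
dZ=(b,e)(Z)\,dt+\sqrt{2A(Z)}\,dW,\qquad Z(0)=z.
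$$
Such solutions exist when the coefficients are continuous \cite[\S2.1]{Pop}. They need not be unique or Markov. We denote by $\tau_V$ the first time at which $Z$ leaves a set $V$.

\begin{defn}[Solution]
\label{defn:Solution}
Let $J$ be an interval and let $U\subseteq\bar S$ be relatively open. A locally bounded Borel function $u$ on $J\times U$ is a \emph{solution} of $u_t=Lu$ if
\begin{equation}
\label{eq:Mean_value}
u(t,z)=\EE^z\big[u(t-\tau,Z(\tau))\big],\qquad\tau:=(t-t_1)\wedge\tau_V,
\end{equation}
whenever $t_1<t$ belong to $J$ and $V\ni z$ is relatively open with compact closure in $U$.
\end{defn}

By It\^o's formula, this includes the classical solutions that are $C^{1,2}$ up to $\partial S$. We measure distances with
$$
d(z,z'):=\max_{i,l}\Big\{\big|\sqrt{x_i}-\sqrt{x_i'}\big|,\ |y_l-y_l'|\Big\},
$$
and we fix any length metric $\rho$ on $\bar S$ with $K^{-1}d\leq\rho\leq Kd$. By \eqref{eq:Ellipticity}, the intrinsic metric of $L$ qualifies once $K$ is large enough. Let $B_R(z)\subset\bar S$ be the open $\rho$-ball, and let $Q_R(s,z):=(s-R^2,s]\times B_R(z)$.

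\begin{thm}[Harnack inequality]
\label{thm:Main}
Suppose that Assumption \ref{assump:Coeff} holds, and let $T>0$ and $\kappa\in(0,1)$. There is a constant $H=H(n,m,\bar b,\delta,K,T,\kappa)$ with the following property. If $z\in\bar S$, $0<R\leq\sqrt T$, and $u$ is a nonnegative solution on $Q_R(s,z)$, then
$$
u(t,w)\leq Hu(t',w')
$$
whenever $w,w'\in B_{(1-\kappa)R}(z)$, $t\geq s-(1-\kappa)R^2$ and $t+\kappa R^2\leq t'\leq s$.
\end{thm}

The two forms of the inequality in \cite[Theorems 7.7 and 7.8]{EP} are special cases.

\begin{cor}[The inequalities of Epstein and Pop]
\label{cor:EP}
Suppose that Assumption \ref{assump:Coeff} holds, and let $z\in\bar S$ and $0<R\leq\sqrt T$.
\begin{enumerate}
\item[1.] Let $c\in(\sqrt{2/3},1)$. Every nonnegative solution on $Q_R(s,z)$ satisfies
$$
u(t,w)\leq Hu(s,z),\quad\forall\,(t,w)\in(s-c^2R^2,s-2R^2/3)\times B_{cR}(z).
$$
\item[2.] Let $0<\beta<\alpha<4$ and $0<\gamma\leq1$. Every nonnegative solution on $(s-4R^2,s+R^2)\times B_{4R}(z)$ satisfies
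$$
\sup_{(s-\alpha r^2,\,s-\beta r^2)\times B_r(z)}u\ \leq\ H\inf_{(s,\,s+\gamma r^2)\times B_r(z)}u,\quad\forall\,r\in(0,R].
$$
\end{enumerate}
The constant $H$ depends only on $n,m,\bar b,\delta,K,T$, and on $c$ or $(\alpha,\beta)$, respectively.
\end{cor}

The constant depends on $T$ in \cite{EP} as well. This cannot be avoided, as the solution $u=e^{-y}$ of $u_t=xu_{xx}+u_x+u_{yy}+u_y$ shows.

\subsection{Outline of the article}
In \S\ref{sec:Escape} we prove the only estimate that involves the boundary: within distance $r$ of any point $P$ there is a point $P^*$, at distance at least $\eps r$ from $\partial S$, at which a given nonnegative solution is at most twice its value at $P$. In \S\ref{sec:Interior} we recall the classical inequality, which compares the values at such interior points. In \S\ref{sec:Proof} we apply the boundary estimate twice. Applied to $u$, it bounds $u$ from below by an interior value. Applied to $\sup u-u$, it bounds $u$ from above by the average of $\sup u$ and an interior value. Summing a geometric series then gives Theorem \ref{thm:Main}.

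In \S\ref{sec:Kimura} we match our hypotheses with those of \cite{EP}. As a supplement, we also extend the proof to the operators with logarithmic drift considered there.

\subsection{Comparison with previous research}
Epstein and Mazzeo \cite{EM} obtain Harnack's inequality for Kimura operators by Moser iteration. This requires volume doubling and a Poincar\'e inequality for the weight $\prod_ix_i^{b_i(z)-1}$, together with estimates for the logarithmic drift that the divergence form produces. The proof in \cite{EP} takes the Harnack inequality and the heat kernel bounds of \cite{EM} as its input. It identifies the semigroup of the Dirichlet form with a diffusion through a Feynman--Kac formula \cite[Theorem 1.3]{EP}, and then removes the logarithmic drift by Sturm's method \cite{Sturm}. None of these results is used here. In particular, we do not need that Feynman--Kac formula, and we do not reprove it.

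In nondivergence form, Daskalopoulos and Lee \cite{DL} treat one degenerate direction by establishing an Alexandrov--Bakelman--Pucci estimate for the degenerate operator. The works closest to ours are \cite{ABBP,ZD}. Athreya, Barlow, Bass and Perkins \cite[Lemma 6.2 and Theorem 6.4]{ABBP} observed that the drift quickly carries the process away from the boundary of the orthant, and they combined this with the interior Krylov--Safonov estimate to prove that harmonic functions are continuous. Zhang and Du \cite{ZD} made the observation uniform in scale. They derived H\"older estimates from it by carrying out the Krylov--Safonov covering argument up to the boundary. Lemma \ref{lem:Escape} is a version of the same observation, with a direct proof. Our contribution is to show that it already reduces the full Harnack inequality to the interior one, with no measure estimate or covering at the boundary.

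The reduction uses known devices. It is modeled on the proof of the Carleson estimate in \cite{CFMS,Salsa}, with Lemma \ref{lem:Escape} taking the place of the decay of a solution that vanishes on the boundary. Applying a growth lemma to $\sup u-u$ is an idea of Landis, used in \cite{KS}, and the final iteration is that of \cite[Lemma 1.1]{GG}.

\subsection{Notations and conventions}
\label{subsec:Notation}
The letter $C$ denotes constants that depend only on $n,m,\bar b,\delta,K$; we call such constants \emph{structural}. For $P=(t,z)$ we set
$$
h(P)=h(z):=\min_i\sqrt{x_i},\qquad D_r(z):=\{w\in\bar S:\,d(w,z)\leq r\},
$$
and $\Gamma_r(P):=[t-r^2,t]\times D_r(z)$. Thus $h$ is the $d$-distance to $\partial S$, with $h=\infty$ if $n=0$. A solution \emph{near} a compact set is a solution on some cylinder $J\times U$ containing that set.

The dilation $(t,x,y)\mapsto(t/r^2,x/r^2,y/r)$ divides $d$ and $h$ by $r$. It carries $L$, its diffusion and its solutions to those of an operator that again satisfies \eqref{eq:Ellipticity} and has drift coefficients $b_i(r^2x,ry)$ and $re_l(r^2x,ry)$. For $r\leq1$ it therefore preserves Assumption \ref{assump:Coeff}, with the same constants. Consequently, it is enough to prove Lemmas \ref{lem:Escape} and \ref{lem:Interior} and Proposition \ref{prop:Local} for $r=1$.

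\section{Escape from the degenerate boundary}
\label{sec:Escape}

In this section we show that, with probability at least $1/2$, the diffusion moves a definite distance away from all the faces before it leaves a given cylinder. We state the result in the form in which it is used.

\begin{lem}[Comparison with an interior point]
\label{lem:Escape}
There is a structural constant $\eps\in(0,1)$ with the following property. Let $0<r\leq1$, and let $v$ be a solution near $\Gamma_r(P)$ that is nonnegative on $\Gamma_r(P)$. Then there is a point $P^*\in\Gamma_r(P)$ with
$$
h(P^*)\geq\eps r\qquad\text{and}\qquad v(P^*)\leq2v(P).
$$
\end{lem}

\begin{proof}
Let $r=1$ and $P=(t,z^0)$. The constants $C$ below do not depend on $\eps$, which is chosen at the end. If $h(z^0)\geq\eps$, take $P^*=P$. Otherwise, put
$$
V:=\{z\in\bar S:\,d(z,z^0)<1,\ h(z)<\eps\},\qquad\tau:=1\wedge\tau_V.
$$
For every $\varphi$ that is smooth on $\bar S$, It\^o's formula gives
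\begin{equation}
\label{eq:Ito}
\EE^{z^0}\big[\varphi(Z(\tau))\big]-\varphi(z^0)=\EE^{z^0}\Big[\int_0^\tau L\varphi(Z(s))\,ds\Big].
\end{equation}

\setcounter{step}{0}
\begin{step}[The process leaves $V$ quickly]
Let $I:=\{i:\,x_i^0\leq4\}$. On $D_1(z^0)$ we have $x_i\leq9$ and $|b_i|\leq4K$ for $i\in I$, and $x_i>1$ for $i\notin I$. Set $p_i:=x_i+\eps^2$ and
$$
G:=-\sum_{i\in I}p_i\ln p_i,
$$
so that $|G|\leq C$ on $D_1(z^0)$. We know that $A_{ii}\leq Kp_i$ and $b_i\geq\bar b-K\sqrt{p_i}$, and $\sqrt p\,\ln(1/p)\leq1$ for $0<p\leq1$. Hence, on $D_1(z^0)$ and for $i\in I$,
$$
L(-p_i\ln p_i)=-\frac{A_{ii}}{p_i}-b_i+b_i\ln\frac1{p_i}\ \geq\ \bar b\,\ln^+\frac1{p_i}-C.
$$
At each point of $\bar V$ some $i\in I$ has $p_i\leq2\eps^2$. Thus $LG\geq\bar b\ln\frac1{2\eps^2}-C$ on $\bar V$, and \eqref{eq:Ito} yields
\begin{equation}
\label{eq:Exit_time}
\Big(\bar b\ln\frac1{2\eps^2}-C\Big)\,\EE^{z^0}[\tau]\leq C.
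\end{equation}
\end{step}

\begin{step}[It does not travel far]
Let $\lambda_i:=\max\{1,\sqrt{x_i^0}\}$ and
$$
\Phi(z):=\sum_{i=1}^n\frac{(x_i-x_i^0)^2}{\lambda_i^2}+|y-y^0|^2.
$$
On $D_1(z^0)$ we have $\sqrt{x_i}\leq2\lambda_i$, whence $|x_i-x_i^0|\leq3\lambda_i$, $A_{ii}\leq4K\lambda_i^2$ and $|b_i|\leq3K\lambda_i$. It follows that $L\Phi\leq C$ there. If $|\sqrt{x_i}-\sqrt{x_i^0}|=1$, then $|x_i-x_i^0|=\sqrt{x_i}+\sqrt{x_i^0}\geq\lambda_i$. So $\Phi(z)\geq1$ whenever $d(z,z^0)=1$, and \eqref{eq:Ito} gives
\begin{equation}
\label{eq:Bad_event}
\PP^{z^0}\big(\tau=1\text{ or }d(Z(\tau),z^0)=1\big)\leq\EE^{z^0}\big[\tau+\Phi(Z(\tau))\big]\leq C\,\EE^{z^0}[\tau].
\end{equation}
\end{step}

By \eqref{eq:Exit_time}, we can fix a structural $\eps$ for which this probability is at most $1/2$. On the complementary event $F$, the point $Z(\tau)$ is not in $V$ although $d(Z(\tau),z^0)<1$, so $h(Z(\tau))\geq\eps$. Since $v\geq0$ on $\Gamma_1(P)$, identity \eqref{eq:Mean_value} gives
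$$
\EE^{z^0}\big[v(t-\tau,Z(\tau))\mathbf 1_F\big]\leq v(P)\leq2v(P)\,\PP^{z^0}(F).
$$
Hence $P^*:=(t-\tau,Z(\tau))$ has the required properties for some outcome in $F$.
\end{proof}

\section{Harnack's inequality away from the boundary}
\label{sec:Interior}

We now recall the one result on partial differential equations that we quote, and we apply it in the region where $L$ is uniformly elliptic. The existence statement is in \cite[Chapter 3, \S4]{Friedman}, and the inequality is \cite[Theorem 1.1]{KS}.

\begin{thm}[Uniformly parabolic equations]
\label{thm:Classical}
Let $E\subset\RR^N$ be an open Euclidean ball with center $\zeta^0$ and radius $\sigma\leq1$, and let $\Pi:=(t^0-\sigma^2,t^0+\sigma^2]\times E$. Let the symmetric matrix $a$ and the vector $f$ be H\"older continuous on $\bar E$, with $\nu\,\mathrm{Id}\leq a\leq\nu^{-1}\mathrm{Id}$ and $|f|\leq\nu^{-1}$ for some $\nu>0$. Then every continuous function $g\geq0$ on the parabolic boundary of $\Pi$ extends to a nonnegative solution $v\in C^{1,2}(\Pi)\cap C(\bar\Pi)$ of $v_t=\tr(aD^2v)+f\cdot Dv$. Moreover, with $C_0=C_0(N,\nu)$,
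$$
v(t^0,\zeta^0)\leq C_0\,v(t^0+\sigma^2,\zeta)\quad\text{whenever }|\zeta-\zeta^0|\leq\sigma/2.
$$
\end{thm}

From now on, $\eps$ is the constant of Lemma \ref{lem:Escape}.

\begin{lem}[Comparison of two interior points]
\label{lem:Interior}
There is a structural constant $C_1\geq2$ with the following property. Let $0<r\leq1$, and let $P=(t,w)$ and $P'=(t',w')$ satisfy
$$
h(w),h(w')\geq\eps r,\qquad d(w,w')\leq4r,\qquad r^2\leq t'-t\leq4r^2.
$$
Then $u(P)\leq C_1u(P')$ for every nonnegative solution $u$ near $[t-r^2,t']\times D_{5r}(w)$.
\end{lem}

\begin{proof}
Let $r=1$, and use the coordinates $\zeta=(\sqrt{x_1},\dots,\sqrt{x_n},y)$. In them the second-order matrix of $L$ has its eigenvalues in $[\delta/4,K]$, and the drift has the components
$$
\frac{b_i}{2\sqrt{x_i}}-\frac{A_{ii}}{4x_i^{3/2}}\qquad\text{and}\qquad e_l.
$$
So Theorem \ref{thm:Classical} applies, with a structural $\nu$, on balls contained in $\{h\geq\eps/2\}$.

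Let $k:=\lceil64N+16\eps^{-2}\rceil$. Divide the segment from $P$ to $P'$ into $k$ equal parts by points $P_j=(t_j,\zeta_j)$, and put $\sigma^2:=(t'-t)/k$. Then $h(\zeta_j)\geq\eps$, $\sigma\leq\eps/2$, and $|\zeta_{j+1}-\zeta_j|\leq4\sqrt N/k\leq\sigma/2$. For $j<k$, let $\Pi$ be the cylinder of Theorem \ref{thm:Classical} with $(t^0,\zeta^0)=P_j$. Its closure lies in $[t-1,t']\times\big(D_5(w)\cap\{h\geq\eps/2\}\big)$.

Let $\mu$ and $\mu'$ be the exit distributions from $\Pi$ of the space-time process in \eqref{eq:Mean_value}, started at $P_j$ and at $P_{j+1}$. For $g$ and $v$ as in Theorem \ref{thm:Classical}, It\^o's formula gives
$$
\int g\,d\mu=v(P_j)\leq C_0v(P_{j+1})=C_0\int g\,d\mu'.
$$
As this holds for every continuous $g\geq0$, we have $\mu\leq C_0\mu'$. Integrating $u$ and using \eqref{eq:Mean_value}, we obtain $u(P_j)\leq C_0u(P_{j+1})$. Thus $u(P)\leq C_0^ku(P')$.
\end{proof}

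\section{Harnack's inequality up to the boundary}
\label{sec:Proof}

In this section we combine the two lemmas. We first treat one fixed configuration of points, and then obtain the general one by chaining.

\begin{prop}[Local Harnack inequality]
\label{prop:Local}
There is a structural constant $H_0$ such that, if $0<r\leq1$, $z\in\bar S$, and $u$ is a nonnegative solution near $\Gamma_{8r}(s,z)$, then
$$
u(s-4r^2,w)\leq H_0\,u(s,z),\quad\forall\,w\in D_r(z).
$$
\end{prop}

\begin{proof}
Let $r=1$, $O:=(s-4,w)$ and $q:=\log_2C_1$.

\setcounter{step}{0}
\begin{step}[A bound that blows up at the boundary]
We claim that, for $0<\sigma\leq1$,
\begin{equation}
\label{eq:Polynomial}
u(P)\leq C\sigma^{-q}u(s,z)\quad\text{if }P\in\Gamma_1(O)\text{ and }h(P)\geq\sigma.
\end{equation}
Lemma \ref{lem:Escape} provides a point $P^\sharp\in\Gamma_1(s,z)$ with $h(P^\sharp)\geq\eps$ and $u(P^\sharp)\leq2u(s,z)$. Choose the integer $k\geq0$ with $\sigma/2<2^{-k}\leq\sigma$. For $0\leq j\leq k$, let $P_j$ be obtained from $P$ by adding $4^{-j}$ to the time and $2^{-j}$ to each $\sqrt{x_i}$. Then $h(P_j)\geq2^{-j}$. We apply Lemma \ref{lem:Interior} along the chain
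$$
P,\ P_k,\ P_{k-1},\ \dots,\ P_0,\ P^\sharp,
$$
with radius $2^{-k}$ for the pair $(P,P_k)$, radius $2^{-j}$ for $(P_j,P_{j-1})$, and radius $1$ for $(P_0,P^\sharp)$. For the last pair the distance is at most $4$ and the time difference lies in $[2,4]$. All the points lie over $D_3(z)$, so the sets required in Lemma \ref{lem:Interior} are contained in $[s-6,s]\times D_8(z)$. Therefore $u(P)\leq2C_1^{k+2}u(s,z)$, and \eqref{eq:Polynomial} follows because $C_1^k=2^{kq}\leq(2/\sigma)^q$.
\end{step}

\begin{step}[Removing the blow-up]
For $0\leq\lambda\leq1$, let $M(\lambda):=\sup_{\Gamma_\lambda(O)}u$, which is finite. Let $0<\sigma\leq1-\lambda$ and $P\in\Gamma_\lambda(O)$. Then $\Gamma_\sigma(P)\subseteq\Gamma_{\lambda+\sigma}(O)$, so the solution $v:=M(\lambda+\sigma)-u$ is nonnegative on $\Gamma_\sigma(P)$. Lemma \ref{lem:Escape} gives a point $P^*\in\Gamma_1(O)$ with $h(P^*)\geq\eps\sigma$ and $v(P^*)\leq2v(P)$, that is,
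$$
u(P)\leq\tfrac12M(\lambda+\sigma)+\tfrac12u(P^*).
$$
We bound $u(P^*)$ by \eqref{eq:Polynomial} and take the supremum over $P$, to find
$$
M(\lambda)\leq\tfrac12M(\lambda+\sigma)+C\sigma^{-q}u(s,z).
$$
Let $\theta:=(3/4)^{1/q}$. Using this inequality with $\lambda=1-\theta^j$ and $\sigma=(1-\theta)\theta^j$, for $j=0,\dots,k-1$, we obtain
$$
u(O)=M(0)\leq2^{-k}M(1)+C(1-\theta)^{-q}\sum_{j=0}^{k-1}\Big(\frac23\Big)^j\,u(s,z).
$$
\end{step}
The proposition follows when $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Since $\rho$ is a length metric, $w$ and $w'$ are joined, through $z$, by a path in $B_{(1-\kappa)R}(z)$ of length less than $2R$. Let $k$ be the least integer larger than $T+16K^2/\kappa^2$, and divide the path into $k$ arcs of equal length by points $w=w_0,\dots,w_k=w'$. Put $r^2:=(t'-t)/(4k)$ and $t_j:=t+4jr^2$. Then $\kappa R^2\leq4kr^2\leq R^2$, and the choice of $k$ gives
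$$
r\leq1,\qquad d(w_{j-1},w_j)\leq\frac{2KR}{k}\leq r,\qquad8Kr<\kappa R.
$$
The last inequality implies that $\Gamma_{8r}(t_j,w_j)\subset Q_R(s,z)$. By Proposition \ref{prop:Local}, $u(t_{j-1},w_{j-1})\leq H_0u(t_j,w_j)$ for $1\leq j\leq k$, and so we may take $H=H_0^k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:EP}]
The first statement is Theorem \ref{thm:Main} with $\kappa=1-c$ and $(t',w')=(s,z)$. For the second, take $(t,w)$ in the earlier cylinder and $(t',w')$ in the later one, and let $R_1^2:=t'-s+4r^2\in(4r^2,5r^2)$. Then $u$ is a solution on $Q_{R_1}(t',z)$. Theorem \ref{thm:Main} applies on this cylinder, with $5T$ in place of $T$ and $\kappa=\min\{\beta,4-\alpha\}/5$, and it gives $u(t,w)\leq Hu(t',w')$.
\end{proof}

\section{Standard and singular Kimura operators}
\label{sec:Kimura}

In \S\ref{subsec:Standard} we translate the hypotheses of \cite[Theorems 7.7 and 7.8]{EP} into ours. The extension in \S\ref{subsec:Singular} is not needed for those theorems.

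\subsection{Standard Kimura operators}
\label{subsec:Standard}
Let $\widehat L$ be the operator \eqref{eq:Kimura} under \cite[Assumption 7.1]{EP}.

\emph{Coefficients.} The drift is bounded, and $\widehat b_i\geq\bar b$ on $\{x_i=0\}$. This gives \eqref{eq:Drift} once $K$ is large in terms of the $C^1$ norm of $\widehat b$; the constants in \cite{EP} depend on such a norm too. Where all $x_i\leq1$, the ellipticity condition of \cite{EP} gives \eqref{eq:Ellipticity}. (The numerical factors in that condition disappear on replacing $\eta$ by $\pm\eta/2$ and taking a convex combination.)

Elsewhere the principal part is diagonal. If the coefficient of $u_{x_ix_i}$ is $x_i$, as in \eqref{eq:Kimura}, then \eqref{eq:Ellipticity} holds there as well. If it is normalized to be of unit size for $x_i\geq1$, as in \cite[Assumption 2.1]{EP} and in the metric of \cite[\S3]{EP}, then \eqref{eq:Ellipticity} holds with $x_i\wedge1$ in place of $x_i$. In that case we pass to the coordinates $\tilde x_i:=x_i+x_i^2$. The weight $x_i\wedge1$ becomes $(1+2x_i)^2(x_i\wedge1)$, which lies between $\tilde x_i$ and $5\tilde x_i$. The drift becomes $\tilde b_i=(1+2x_i)\widehat b_i+2A_{ii}$, and $|\tilde b_i-\widehat b_i|\leq4Kx_i\leq4K\sqrt{\tilde x_i}$. So Assumption \ref{assump:Coeff} holds in the new coordinates, with $5K$ in place of $K$.

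\emph{Balls.} The balls in \cite{EP} are those of the intrinsic metric. This is a length metric that does not depend on the coordinates, so it is an admissible choice of $\rho$.

\emph{Solutions.} A probabilistic solution in \cite[Definition 7.5]{EP} is a continuous function with a mean value property, written under the law of an auxiliary diffusion with a weight $M$. By construction, $M$ is the density of the law of the $\widehat L$-diffusion with respect to that law. The property is therefore identity \eqref{eq:Mean_value}. The exit time used there for $\Omega=V\cap S$ is that of a set $\underline\Omega$ with $V\subseteq\underline\Omega\subseteq\bar V$, which equals $V$ when $\bar V\subset S$. This convention changes nothing above: Lemma \ref{lem:Escape} uses only that the path stays in $\bar V$ until it exits, and is then outside $V$.

Thus Corollary \ref{cor:EP} contains \cite[Theorems 7.7 and 7.8]{EP}. It also shows that the continuity of $u$ can be weakened to local boundedness.

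\subsection{Kimura operators with logarithmic drift}
\label{subsec:Singular}
Let $\ell(z):=1+\sum_j\ln^+(1/x_j)$, with $\ell=\infty$ on $\partial S$.

\begin{prop}[Logarithmic drift]
\label{prop:Log}
Theorem \ref{thm:Main} remains true if \eqref{eq:Drift} is replaced by
\begin{equation}
\label{eq:Log}
\bar b-K\sqrt{x_i}\,\ell\leq b_i\leq K+K\sqrt{x_i}\,\ell,\qquad|e_l|\leq K\ell\qquad\text{on }S,
\end{equation}
provided that $\int_0^t\ell(Z(s))\,ds<\infty$, $\PP^z$-a.s., for all $t$ and $z$.
\end{prop}

\begin{proof}
Since $r\ell(r^2x,ry)\leq(n+1)\ell(x,y)$ for $r\leq1$, all the dilated operators satisfy \eqref{eq:Log} with $(n+1)K$ in place of $K$. As $\ell$ is bounded on $\{h\geq\eps/2\}$, the arguments of \S\ref{sec:Interior} and \S\ref{sec:Proof} are unchanged. It remains to show that the middle term of \eqref{eq:Bad_event} tends to $0$ with $\eps$, at a structural rate. We keep the notation of \S\ref{sec:Escape}. We now have $1+L\Phi\leq C\ell$, so it suffices to estimate $\EE^{z^0}[\int_0^\tau\ell(Z)\,ds]$.

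Choose $\theta\in[1/2,1)$ with $(1-\theta)K\leq\bar b/2$. For $i\in I$ and $0<\eta<1$, we have on $D_1(z^0)\cap S$
\begin{equation}
\label{eq:Power}
L(x_i+\eta)^\theta=\theta(x_i+\eta)^{\theta-1}\Big(b_i-\frac{(1-\theta)A_{ii}}{x_i+\eta}\Big)\geq\frac{\bar b}{4}(x_i+\eta)^{\theta-1}-C\ell.
\end{equation}
Considering the smallest coordinate, we see that on $\bar V\cap S$
$$
\ell\leq\omega(\eps)\sum_{i\in I}x_i^{\theta-1},\qquad\omega(\eps):=\sup_{0<p\leq\eps^2}p^{1-\theta}\Big(1+n\ln\frac1p\Big),
$$
and $\omega(\eps)\to0$ as $\eps\to0$. Let $\tau_k$ be the minimum of $\tau$ and the first time at which $\int_0^t\ell(Z)\,ds=k$, and let $J_k:=\EE^{z^0}[\int_0^{\tau_k}\ell(Z)\,ds]\leq k$. By hypothesis, $Z$ spends no time on $\partial S$. We sum \eqref{eq:Power} over $i\in I$, apply \eqref{eq:Ito} at the time $\tau_k$, and let $\eta\downarrow0$. By monotone convergence,
$$
\frac{\bar b}{4\omega(\eps)}\,J_k\leq C+CJ_k.
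$$
Hence $J_k\leq C\omega(\eps)$ for small $\eps$, and we conclude by letting $k\to\infty$.
\end{proof}

The singular operator of \cite[Assumption 2.1]{EP} satisfies \eqref{eq:Ellipticity} and \eqref{eq:Log} in the coordinates $(\tilde x,y)$, with suitable constants. Its diffusion, constructed in \cite[\S3]{Pop}, is strong Markov, and on bounded time intervals its law is absolutely continuous with respect to that of a Kimura diffusion with bounded drift. For the latter, \eqref{eq:Power} holds on bounded sets with $1$ in place of $\ell$. It\^o's formula then shows that each $X_i^{\theta-1}$, and hence $\ell(Z)$, is a.s.\ locally integrable in time. So Proposition \ref{prop:Log} applies.

By the strong Markov property, the functions defined by a stochastic representation on $(t_1,t_2)\times\Omega$ in \cite[Theorem 1.2]{EP} are solutions in the sense of Definition \ref{defn:Solution}. Taking $R=2r$ and $\kappa=1/4$, we recover the Harnack inequality stated there, with a constant that depends also on $T=t_2-t_1$.

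\begin{thebibliography}{99}

\bibitem{ABBP}
S.~R. Athreya, M.~T. Barlow, R.~F. Bass, and E.~A. Perkins, \emph{Degenerate stochastic differential equations and super-Markov chains}, Probab. Theory Related Fields \textbf{123} (2002), 484--520.

\bibitem{CFMS}
L.~Caffarelli, E.~Fabes, S.~Mortola, and S.~Salsa, \emph{Boundary behavior of nonnegative solutions of elliptic operators in divergence form}, Indiana Univ. Math. J. \textbf{30} (1981), 621--640.

\bibitem{DL}
P.~Daskalopoulos and K.-A. Lee, \emph{H\"older regularity of solutions of degenerate elliptic and parabolic equations}, J. Funct. Anal. \textbf{201} (2003), 341--379.

\bibitem{EM}
C.~L. Epstein and R.~Mazzeo, \emph{Harnack inequalities and heat-kernel estimates for degenerate diffusion operators arising in population biology}, Appl. Math. Res. Express (2016); arXiv:1406.1426.

\bibitem{EP}
C.~L. Epstein and C.~A. Pop, \emph{Harnack inequalities for degenerate diffusions}, arXiv:1406.4759 (June 2014), whose numbering we follow. Published in revised form as \emph{The Feynman--Kac formula and Harnack inequality for degenerate diffusions}, Ann. Probab. \textbf{45} (2017), 3336--3384.

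\bibitem{Friedman}
A.~Friedman, \emph{Partial differential equations of parabolic type}, Prentice-Hall, Englewood Cliffs, NJ, 1964.

\bibitem{GG}
M.~Giaquinta and E.~Giusti, \emph{On the regularity of the minima of variational integrals}, Acta Math. \textbf{148} (1982), 31--46.

\bibitem{KS}
N.~V. Krylov and M.~V. Safonov, \emph{A certain property of solutions of parabolic equations with measurable coefficients}, Math. USSR-Izv. \textbf{16} (1981), 151--164.

\bibitem{Pop}
C.~A. Pop, \emph{Existence, uniqueness and the strong Markov property of solutions to Kimura diffusions with singular drift}, Trans. Amer. Math. Soc. \textbf{369} (2017); arXiv:1406.0745.

\bibitem{Salsa}
S.~Salsa, \emph{Some properties of nonnegative solutions of parabolic differential operators}, Ann. Mat. Pura Appl. (4) \textbf{128} (1981), 193--206.

\bibitem{Sturm}
K.-T. Sturm, \emph{Harnack's inequality for parabolic operators with singular low order terms}, Math. Z. \textbf{216} (1994), 593--611.

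\bibitem{ZD}
F.~Zhang and K.~Du, \emph{Krylov--Safonov estimates for a degenerate diffusion process}, arXiv:1906.00656.

\end{thebibliography}

\end{document}
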